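\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gaif}{\mathsf{Gaif}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\tp}{\mathrm{tp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Homomorphism preservation without wideness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It was shown in [Dawar and Eleftheriadis, MFCS 2024] that homomorphism preservation holds on hereditary quasi-wide classes closed under amalgamation over bottlenecks. We prove a preservation theorem that needs no wideness assumption and contains both this result and Rossman's theorem for all finite structures. It applies to every hereditary class that is \emph{sunflower-closed}, meaning that a new petal can be freely attached to any sunflower whose petals are numerous compared with their size. We obtain homomorphism preservation on every class defined by finitely many forbidden subgraphs, on every biclique-free class defined by finitely many forbidden induced subgraphs, and on the graphs of degeneracy, arboricity or maximum average degree at most $d$. For minor-closed classes the condition is exact: the structures with Gaifman graph in a minor-closed class $\G$ have homomorphism preservation in every vocabulary if, and only if, $\G$ is sunflower-closed.
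\end{abstract}

\maketitle

\section{Introduction}

The homomorphism preservation theorem says that a first-order sentence preserved by homomorphisms is equivalent to an existential-positive one. Its classical proof uses compactness and works relative to any first-order theory. The finite case is much less flexible. Rossman~\cite{rossman} proved the theorem for the class of all finite structures, and later obtained it with no increase in quantifier rank~\cite{equirank}. But a sentence may be preserved on a subclass without being preserved in general, so each subclass needs its own argument.

Most of the known arguments for subclasses rely on \emph{wideness}. A class is \emph{quasi-wide} if, for every distance $r$, deleting a bounded set of \emph{bottleneck} points from any large member leaves many elements at pairwise distance greater than $r$. Building on a locality argument of Ajtai and Gurevich~\cite{ajtai}, Atserias, Dawar and Kolaitis~\cite{adk} asserted that homomorphism preservation holds on classes that exclude a minor and are closed under substructures and disjoint unions. Dawar~\cite{dawar} extended the assertion to quasi-wide classes. Dawar and Eleftheriadis~\cite{de} showed that these closure assumptions are too weak, and that preservation fails even on planar graphs. Their corrected theorem~\cite[Theorem~4.2]{de} applies to hereditary quasi-wide classes in which any number of copies of a large member can be amalgamated over its bottleneck set.

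Further examples come from extension preservation, which implies homomorphism preservation on hereditary classes~\cite{de}. It has been established under a stronger form of wideness~\cite{adg}, under a dense analogue of that condition~\cite{dense}, and for locally well-behaved classes~\cite{lopez}. In another direction, Rossman's proof covers classes closed under inverse homomorphisms, and Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{colorings} transferred his theorem to the $q$-subdivisions of all graphs. Ham~\cite{ham} obtained relativisations for sentences that define constraint satisfaction problems. Basic classes such as the $2$-degenerate graphs and the graphs of girth at least five fall between the two methods. They contain subdivisions of all cliques with bounded path lengths, so they are not quasi-wide, and Rossman's construction leads outside them.

We show that amalgamation suffices without wideness. A \emph{sunflower} in a structure is a family of copies of one small structure which agree on a common base and are otherwise disjoint. The base is a bottleneck of the sunflower, although it need not separate anything in the ambient structure. We call a class \emph{sunflower-closed} if one more copy can be freely attached to the base whenever the number of copies is large in terms of their size. We prove that \emph{every hereditary sunflower-closed class has the homomorphism preservation property}. For classes that exclude a biclique, it is enough to allow those attachments that create no new small induced configurations. Both statements are cases of Theorem~\ref{thm:main}. That theorem also contains the theorem of Dawar and Eleftheriadis, with two copies in place of arbitrarily many, and Rossman's theorem of~\cite{rossman}.

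It follows that preservation holds on every class defined by finitely many forbidden weak substructures. This includes the graphs of girth at least $g$, the $K_{s,t}$-free graphs, and the databases satisfying a given set of functional dependencies. It also holds on every biclique-free class defined by a universal sentence, and on the graphs of degeneracy, arboricity or maximum average degree at most a given value.

In the setting of excluded minors our condition is also necessary. Theorem~\ref{thm:dichotomy} states that \emph{the structures whose Gaifman graphs lie in a minor-closed class $\G$ have homomorphism preservation in every vocabulary exactly when $\G$ is sunflower-closed}. This determines the minor-closed classes for which the conclusion of~\cite{adk} holds in all vocabularies.

From Rossman~\cite{rossman} we take the strategy of attaching small pieces to a structure, in finitely many rounds, until its first-order theory depends only on existential information. The difficulty here is that only pieces which already occur many times may be attached. The elements that cannot be duplicated form a bounded version of the algebraic closure used by Cherlin, Shelah and Shi~\cite{css} for graphs with forbidden subgraphs. Our proof of necessity develops the idea behind the counterexamples of~\cite{adg,de}: connectivity becomes definable when the class leaves no room for additional components.

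Section~\ref{sec:prelim} fixes notation and defines the closure conditions. Section~\ref{sec:fail} gives two examples that limit what can be true. Section~\ref{sec:petals} contains the main construction, from which Section~\ref{sec:main} derives the preservation theorem and its applications. Section~\ref{sec:minor} proves the converse for minor-closed classes.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{libkin} for finite model theory and to~\cite{diestel} for graph theory. All structures are finite, over a finite relational vocabulary $\tau$ with arities between $1$ and $a$. Classes are closed under isomorphism. A \emph{fact} of $A$ is a tuple in one of its relations. The \emph{Gaifman graph} $\Gaif(A)$ joins distinct elements that occur in a common fact. A set of vertices is \emph{$r$-independent} if its members have pairwise distance greater than $r$. We write $A[X]$ for the substructure induced on $X$, $A+B$ for the disjoint union, and $A\equiv_q B$ if $A$ and $B$ satisfy the same sentences of quantifier rank at most $q$.

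A class is \emph{hereditary} if it is closed under induced substructures. It is \emph{monotone} if it is closed under \emph{weak} substructures, where facts may be deleted as well as elements. It is \emph{biclique-free} if some $K_{h,h}$ is a subgraph of none of its Gaifman graphs. For a class of graphs $\G$, we let $\Str_\tau(\G)$ be the class of $\tau$-structures with Gaifman graph in $\G$. When we deal with classes of graphs, the word ``structure'' is to be read as ``simple undirected graph'', also in the definitions below. The construction of Section~\ref{sec:petals} uses only induced substructures and free amalgams, so it is valid under either reading.

A class $\C$ has the \emph{homomorphism preservation property} if each first-order sentence preserved by homomorphisms between members of $\C$ is equivalent on $\C$ to an existential-positive sentence. A model of a sentence is \emph{minimal} if no proper induced substructure is a model. We use two standard results.

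\begin{lemma}[{\cite[Lemma~2.2]{de}}]\label{lem:minimal}
Let $\C$ be hereditary and let $\phi$ be preserved by homomorphisms on $\C$. Then $\phi$ is equivalent on $\C$ to an existential-positive sentence if, and only if, its minimal models in $\C$ have bounded size.
\end{lemma}

\begin{theorem}[{Hanf locality, \cite[Theorem~4.12]{libkin}}]\label{thm:hanf}
Suppose that $f:A\to B$ is a bijection such that, for all $x$, the balls of radius $3^q$ around $x$ and $f(x)$ are isomorphic as structures with a distinguished centre. Then $A\equiv_q B$.
\end{theorem}

We also use two combinatorial theorems. By K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}, for fixed $h$ a graph on $n$ vertices with no $K_{h,h}$ subgraph has $o(n^2)$ edges. By Erd\H{o}s and Rado~\cite{er}, among more than $j!(n-1)^j$ distinct sets of size $j$ there are $n$ whose pairwise intersections all coincide.

\begin{definition}
A \emph{petal} on $A$ is a structure $D$ that induces the same substructure as $A$ on $S=A\cap D$. We call $S$ its \emph{base} and $D^\circ=D\setminus S$ its \emph{interior}. The \emph{free amalgam} $A\oplus_S D$, or $A\oplus D$, has domain $A\cup D$, and its facts are those of $A$ and those of $D$.

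The petal has \emph{$m$ disjoint copies} in $A$ if there are $m$ injective homomorphisms $D\to A$ that fix $S$ pointwise and send $D^\circ$ to pairwise disjoint sets. A class $\C$ is \emph{sunflower-closed} if for every $k$ there is an $m\geq1$ such that $A\oplus D\in\C$ whenever $A\in\C$ and $D$ is a petal of size at most $k$ with $m$ disjoint copies in $A$.
\end{definition}

To treat weak and induced copies together, fix a subvocabulary $\rho\subseteq\tau$. A \emph{$\rho$-fact} is a fact of a relation in $\rho$. A \emph{$\rho$-embedding} is an injective homomorphism that reflects the relations in $\rho$. Distinct elements are \emph{$\rho$-adjacent} if they occur in a common $\rho$-fact, and a structure is \emph{$h$-sparse} if its $\rho$-adjacency graph has no $K_{h,h}$ subgraph. Two cases matter. If $\rho=\emptyset$, then $\rho$-embeddings are the injective homomorphisms and \emph{every structure is $1$-sparse}. If $\rho=\tau$, then they are the embeddings and $h$-sparsity refers to the Gaifman graph.

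\begin{definition}
Let $A$ be an induced substructure of $B$. A set $X\subseteq B$ \emph{folds} into $A$ if some $\rho$-embedding $B[X]\to A$ fixes $X\cap A$ pointwise. We write $A\preceq_n B$ if every subset of $B$ of size at most $n$ folds into $A$.

A \emph{threshold} is a function $\mu:\N\to\N$ with $\mu(k)\geq k$. A \emph{$\mu$-extension} of $A$ is a structure obtained from $A$ by finitely many steps, each replacing the current structure $B$ by an amalgam $B\oplus D$ with $B\preceq_{\mu(|D|)}B\oplus D$. A class is \emph{$\rho$-closed} if, for some threshold $\mu$, it contains all $\mu$-extensions of its members.
\end{definition}

The relation $\preceq_n$ is transitive. In each step of a $\mu$-extension the whole petal folds, so every $\mu$-extension of $A$ has a homomorphism to $A$.

A sunflower-closed class is $\emptyset$-closed. Indeed, suppose that $A\preceq_{m|D|}A\oplus D$. If we have found fewer than $m$ disjoint copies of $D$, then folding the union of $D$ with their images gives one more.

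Finally, we record how $\rho$-embeddings are glued. Suppose that $C$ has domain $X_1\cup X_2$, that each of its facts lies within $X_1$ or within $X_2$, and that $f:C\to C'$ is injective and is a $\rho$-embedding on each $C[X_i]$. Then $f$ is a $\rho$-embedding provided that
\begin{equation}\label{eq:glue}
\text{no $\rho$-fact of $C'$ within $f(C)$ meets both $f(X_1\setminus X_2)$ and $f(X_2\setminus X_1)$.}
\end{equation}
In particular, let $g:A[V]\to B$ be a $\rho$-embedding that restricts to an isomorphism $A[W]\to B[gW]$. If we attach the same petals to $A$ along $W$ and to $B$ along $gW$, then $g$ extends by the identity on their interiors to a $\rho$-embedding. We call this \emph{extending $g$ over the petals}.

\section{Preservation can fail on definable classes}\label{sec:fail}

In view of the classical theorem, one might hope for preservation on all hereditary, or at least all monotone, classes defined by a first-order sentence. Both hopes are false. The examples adapt the ordered structures of Tait~\cite{tait} and the constructions of Ajtai and Gurevich~\cite{ajtai} for extensions of Datalog; see also~\cite{dawar}.

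\begin{proposition}\label{prop:fail}
Homomorphism preservation fails on some monotone class defined by a first-order sentence, and on some class defined by a universal sentence.
\end{proposition}

\begin{proof}
Take binary symbols $<,R$ and unary symbols $P,Q$. A \emph{chain} is a sequence $x_0,\dots,x_n$ with $P(x_0)$, with $R(x_i,x_{i+1})$ for $i<n$, and with $x_i<x_j$ whenever $i<j$. It is \emph{exact} if $\{z:z<x_n\}=\{x_0,\dots,x_{n-1}\}$. The class $\C$ of structures in which every chain is exact is monotone.

Put $I_x=\{x\}\cup\{z:z<x\}$. Let $\chi(x)$ say that $<$ is a strict linear order on $I_x$, whose least element is in $P$ and in which each element other than $x$ is $R$-related to its successor. If $\chi(x)$ holds, then $I_x$ is a chain ending in $x$. Conversely, suppose that all initial segments of a chain are exact. Its elements are then distinct, since a repetition $x_i=x_j$ with $i<j$ gives $x_i<x_i$ and hence an earlier repetition. So its last element satisfies $\chi$. By induction on the length of chains, $\C$ is therefore defined by two first-order conditions:
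\begin{itemize}
\item there are no $z<x$ with $P(x)$;
\item if $\chi(x)$, $R(x,y)$ and $I_x\subseteq\{z:z<y\}$, then this inclusion is an equality.
\end{itemize}

On $\C$, the sentence $\phi=\exists x(\chi(x)\land Q(x))$ says that some chain ends in $Q$, so it is preserved by homomorphisms. Every finite linear order, with $R$ its successor relation and with $P$ and $Q$ marking its first and last elements, is a minimal model. These models also lie in the subclass of $\C$ in which $<$ is a strict linear order, $R$ is contained in its successor relation, and only the least element may be in $P$. That subclass is defined by a universal sentence. Lemma~\ref{lem:minimal} applies to both classes.
\end{proof}

We shall see in Corollary~\ref{cor:finite} that preservation does hold on every class that is both monotone and defined by a universal sentence.

\section{Attaching petals makes structures indistinguishable}\label{sec:petals}

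Throughout this section we fix $\tau$, $\rho$, $h\geq1$ and a threshold $\mu$, on which all constants may depend. We aim to show that $h$-sparse structures with the same small substructures have $\mu$-extensions that are first-order equivalent up to a given rank.

The proof removes one block of quantifiers at a time. We form a structure $T(A)$ by attaching to $A$ all small petals that are sufficiently redundant. Suppose that Spoiler makes his last move in $T(A)$. The existential type of the resulting position is witnessed by a small set. Some elements of this set are forced by the earlier moves, and these have exact counterparts in any similar structure $B$. The others can be replaced by the interior of a single new petal, and we show that this petal is present in $T(B)$. Its size does not depend on the size of the petals already used, which is why the construction is not circular.

\begin{definition}
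We write $(A,\bar x)\sqsubseteq_t(B,\bar y)$ if for every $X\subseteq A$ with $|X|\leq t$ there is a $\rho$-embedding $A[\bar x\cup X]\to B$ taking $\bar x$ to $\bar y$. We write $\sim_t$ if this holds in both directions. For a set $W$ and an injection $\iota$, the notation $(A,W)\sqsubseteq_t(B,\iota W)$ refers to an enumeration of $W$ and its image.

For $X,Z\subseteq A$, a \emph{copy of $X$ over $Z$} is a $\rho$-embedding $A[Z\cup X]\to A$ fixing $Z$ pointwise. It \emph{avoids} $Y$ if its image is disjoint from $Y$.
\end{definition}

If $(A,\bar x)\sim_t(B,\bar y)$, then $\bar x\mapsto\bar y$ is a partial isomorphism, and corresponding subtuples are also related by $\sim_t$. Let $\tp_t(A,\bar x)$ be the finite set of isomorphism types of pairs $(C,\bar c)$ that have at most $t$ elements outside $\bar c$ and admit a $\rho$-embedding into $(A,\bar x)$. Then $\sqsubseteq_t$ is inclusion between these sets. Rearranging $\bar x$ does not change the cardinality of $\tp_t(A,\bar x)$.

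We begin with the usual branching argument for representative families, as in~\cite{monien}.

\begin{lemma}\label{lem:kernel}
For all $p,t$ there is a $c$ such that every set $Z\subseteq A$ of size at most $p$ is contained in a set $V\subseteq A$ of size at most $c$ with the following property. If $|X|,|Y|\leq t$ and $X$ has a copy over $Z$ avoiding $Y$, then it has one with image in $V\setminus Y$.
\end{lemma}

\begin{proof}
Every family $\mathcal F$ of sets of size at most $t$ has a subfamily of size at most $(t+1)^j$ such that any $Y$ with $|Y|\leq j$ that misses a member of $\mathcal F$ misses a member of the subfamily. To see this for non-empty $\mathcal F$, keep one member $X_0$. If $j>0$, then for each $x\in X_0$ apply induction, with $j-1$, to the members not containing $x$.

Apply this with $j=t$ to each family $\{\sigma(X)\setminus Z:\sigma\text{ is a copy of $X$ over $Z$}\}$. Such a family depends only on the isomorphism type of $A[Z\cup X]$ over $Z$, so there are boundedly many. Let $V$ be the union of $Z$ and the sets that are kept.
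\end{proof}

We call $V$ a \emph{$t$-kernel over $Z$}, and always choose kernels within the bound of the lemma. Taking $Y=\emptyset$ shows that any $\rho$-embedding $g:A[V]\to B$ gives $(A,Z)\sqsubseteq_t(B,gZ)$.

\begin{definition}
A set $Y\subseteq A\setminus Z$ with $|Y|\leq t$ is \emph{$t$-blocking over $Z$} if some set of size at most $t$ has no copy over $Z$ avoiding $Y$. An element is \emph{$t$-forced over $Z$} if it belongs to an inclusion-minimal $t$-blocking set.
\end{definition}

The empty set is never blocking. In general a $\rho$-embedding may enlarge the type of an element. The next lemma shows that this does not happen to forced elements.

\begin{lemma}\label{lem:forced}
For all $p,t,s$ there is a $c\geq s$ with the following property. Let $|Z|\leq p$, let $x\in A$ be $t$-forced over $Z$, and put $Z'=Z\cup\{x\}$. There is a set $V\supseteq Z'$ with $|V|\leq c$ such that, for every $\rho$-embedding $g:A[V]\to B$,
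\[ (B,gZ)\sqsubseteq_c(A,Z)\quad\Longrightarrow\quad (A,Z')\sim_s(B,gZ'). \]
\end{lemma}

\begin{proof}
Let $V_0$ be a $t$-kernel over $Z$ and let $K$ be the set of $t$-forced elements. If $Y$ is $t$-blocking then so is $Y\cap V_0$. Hence $K\subseteq V_0$.

We claim that every copy $\sigma$ of $V_0$ over $Z$ permutes $K$. Extend $\sigma$ arbitrarily to a permutation $\pi$ of the domain of $A$. Suppose that $Y\subseteq A\setminus Z$ has size at most $t$ and is not $t$-blocking. Each set of size at most $t$ has a copy with image in $V_0\setminus Y$, and composing with $\sigma$ gives a copy avoiding $\pi(Y)$. Thus $\pi$ maps the finite family of such sets $Y$ injectively to itself. It therefore permutes this family, and so it permutes the $t$-blocking sets and the minimal ones among them. This proves the claim.

Let $V$ be the union of $V_0$ and an $s$-kernel over $Z\cup K$. Given $g$, let $V'\subseteq B$ be the union of $gV_0$ and an $s$-kernel over $g(Z\cup K)$. Both sets have size bounded in terms of $p,t,s$; let $c\geq s$ be such a bound. If $(B,gZ)\sqsubseteq_c(A,Z)$, there is a $\rho$-embedding $f:B[V']\to A$ such that $fg$ fixes $Z$. Enumerating $Z$ and $K$ as $\bar z$ and $\bar x$, we obtain
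\[ \tp_s(A,\bar z\bar x)\subseteq\tp_s(B,g(\bar z\bar x))\subseteq\tp_s(A,\bar z\,fg(\bar x)). \]
By the claim, $fg(\bar x)$ is a rearrangement of $\bar x$. The first and last sets thus have the same cardinality, and both inclusions are equalities.
\end{proof}

For $F\subseteq A\setminus Z$, let $N_Z(F)$ be the set of elements of $A\setminus Z$ that belong to $F$ or are $\rho$-adjacent to an element of $F$. When $\rho=\emptyset$ this is just $F$, and the next lemma is immediate.

\begin{lemma}\label{lem:avoid}
Given $u$ and $\ell$, the following holds for all sufficiently large $t$. Let $A$ be $h$-sparse, let $F\subseteq A\setminus Z$ have size at most $u$, and suppose that no element of $N_Z(F)$ is $t$-forced over $Z$. Then every set of size at most $\ell$ has a copy over $Z$ avoiding $N_Z(F)$.
\end{lemma}

\begin{proof}
Write $N=N_Z(F)$. All copies are over $Z$, and we call a copy \emph{good} if it avoids $F$. By hypothesis, every set of size at most $t$ has a copy avoiding any prescribed set of at most $t$ elements of $N$. We prove by induction on $j$ that, for every $\ell$ and all sufficiently large $t$, if $J\subseteq X$, $|J|\leq j$ and $|X|\leq\ell$, then $X$ has a good copy $\sigma$ with $\sigma(J)\cap N=\emptyset$. The lemma is the case $J=X$. For $j=0$ any $t\geq\max(u,\ell)$ will do.

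Let $|J|=j\geq1$, and suppose that every good copy of $X$ sends an element of $J$ into $N$. Choose $n\geq2$ so that every graph with at most $n(u+j)$ vertices and at least $n^2$ edges contains $K_{h,h}$. For large $t$ we can choose $j!\,n^j$ good copies of $X$ in succession, each avoiding the set $\sigma(J)\cap N$ for every earlier copy $\sigma$. Their images of $J$ are distinct. By the theorem of Erd\H{o}s and Rado, $n$ of them, say $\sigma_1,\dots,\sigma_n$, satisfy $\sigma_i(J)=K\cup L_i$, where $K,L_1,\dots,L_n$ are pairwise disjoint and $|K|<j$. Let $X_0=\bigcup_i\sigma_i(X)$.

For $b=0,\dots,n$ we construct a set $X_b$ of size at most $n\ell+b(u+na)$, a copy $\theta_b$ of $X_0$ with $\theta_b(X_0)\subseteq X_b$, and $b$ pairwise disjoint subsets of $X_b\setminus\theta_b(X_0)$ of size at most $u$. Each of these subsets will be joined to each $\theta_b(L_i)$ by a $\rho$-fact within $X_b$. Let $\theta_0$ be the identity.

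Given stage $b<n$, the induction hypothesis provides a good copy $\pi$ of $X_b$ with $\pi\theta_b(K)\cap N=\emptyset$. Put $\theta_{b+1}=\pi\theta_b$. Each $\theta_{b+1}\sigma_i$ is a good copy of $X$, so $\theta_{b+1}(L_i)$ contains an element $\rho$-adjacent to $F$. Let $X_{b+1}$ consist of $\pi(X_b)$, of $F$, and of the entries of $n$ facts witnessing these adjacencies. The $b+1$ subsets are $F$ and the images under $\pi$ of the previous ones.

Stage $n$ exhibits $n^2$ distinct $\rho$-adjacent pairs among at most $n(u+j)$ elements. This contradicts $h$-sparsity.
\end{proof}

Combining the last two lemmas, we can split any small set into a part that transfers exactly to other structures and a part that can be avoided.

\begin{lemma}\label{lem:separate}
For all $p,u,\ell$ there is a $c$ with the following property. Let $A$ be $h$-sparse and let $W,U\subseteq A$ with $|W|\leq p$ and $|U|\leq u$. There are sets $Z\supseteq W$ and $V\supseteq Z\cup U$, with $|Z|\leq p+u(h+1)$ and $|V|\leq c$, such that for $F=U\setminus Z$:
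\begin{enumerate}[(i)]
\item every element of $F$ is $\rho$-adjacent to fewer than $h$ elements of $Z$;
\item every set of size at most $\ell$ has a copy over $Z$ avoiding $N_Z(F)$;
\item every $\rho$-embedding $g:A[V]\to B$ with $(B,gW)\sqsubseteq_c(A,W)$ satisfies $(A,Z)\sim_\ell(B,gZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t\geq ah^2$ large enough for Lemma~\ref{lem:avoid}. We first observe that an element $y\notin Z$ that is $\rho$-adjacent to $h$ elements of a set $Z$ is $t$-forced over $Z$. Indeed, these $h$ elements have fewer than $h$ common $\rho$-neighbours. Let $X$ consist of the entries of one $\rho$-fact for each of the resulting adjacencies, so that $|X|\leq t$. Every copy of $X$ over $Z$ permutes the common neighbours. Hence $\{y\}$ is $t$-blocking.

Start with $Z=W$, and write $F=U\setminus Z$ at all times. As long as some element of $N_Z(F)$ is $t$-forced over $Z$, add one such element to $Z$, choosing it in $F$ if possible. At most $u$ steps add an element of $U$. Any other step adds a $\rho$-neighbour of some $y\in F$ that is not $t$-forced, and which therefore has fewer than $h$ $\rho$-neighbours in $Z$. This happens at most $h$ times for each $y$. The process thus produces sets $W=Z_0\subset\dots\subset Z_b=Z$ with $b\leq b^*:=u(h+1)$. The observation gives (i), and Lemma~\ref{lem:avoid} gives (ii).

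Put $s_{b^*}=\ell$, and let $s_i$ be the constant of Lemma~\ref{lem:forced} for $p+b^*$, $t$ and $s_{i+1}$. Let $V$ be the union of $Z\cup U$ and the sets which that lemma provides for the $b$ steps, and let $c\geq s_0$ bound its size. For $g$ as in (iii), we obtain $(A,Z_i)\sim_{s_i}(B,gZ_i)$ successively for $i=1,\dots,b$. This proves (iii) if $b\geq 1$. To cover $b=0$ as well, we also include in $V$ an $\ell$-kernel over $W$, and increase $c$ accordingly.
\end{proof}

Note that the bound on $|Z|$ does not depend on $\ell$. We next specify the petals to be attached. The weights in the definition allow several petals to be folded together with no loss in the parameters.

\begin{definition}
Fix $k,n\geq1$. The \emph{weight} of a set $X$ in an extension of $A$ is $|X\cap A|+k|X\setminus A|$. The set is \emph{light} if its weight is at most $kn$. A petal $D$ on $A$ is \emph{admissible} if $|D|\leq k$ and every light subset of $A\oplus D$ folds into $A$.
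\end{definition}

\begin{lemma}\label{lem:union}
Let $D_1,\dots,D_b$ be admissible petals on $A$ with disjoint interiors, and let $A_i=A\oplus D_1\oplus\dots\oplus D_i$. Then $A_{i-1}\preceq_nA_i$ for all $i$, and every light subset of $A_b$ folds into $A$.
\end{lemma}

\begin{proof}
Let $X\subseteq A_i$ be light and put $E=X\cap D_i^\circ$. Let $Y$ consist of $X\cap A$ and the bases of those $D_j$ with $j<i$ whose interiors meet $X$. Each such base has size at most $k$, so $Y\cup E$ is light. It therefore folds into $A$ by some map $f$. Since $f(E)\subseteq A\setminus Y$, this set is disjoint from $X\setminus E$, and no fact meets both $f(E)$ and $X\setminus(A\cup E)$. By~\eqref{eq:glue}, applied to the parts $X\setminus E$ and $(X\cap A)\cup E$, the map that is $f$ on $E$ and the identity elsewhere folds $X$ into $A_{i-1}$. Its image is again light.

Sets of size at most $n$ are light, which gives the first assertion. Iterating gives the second.
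\end{proof}

If the base of a petal $D$ lies in $W\subseteq A$ and $\iota:A[W]\to B[\iota W]$ is an isomorphism, we write $\iota D$ for the corresponding petal on $B$. We identify its interior with $D^\circ$.

\begin{lemma}\label{lem:transfer}
For all $k,n,p$ there is a $c$ with the following property. Let $B$ be $h$-sparse, let $|W|\leq p$, and suppose that $(A,W)\sim_c(B,\iota W)$. Let $D$ be a petal on $A$ of size at most $k$ with base in $W$. Suppose that
\begin{itemize}
\item[$(*)$] every $X\subseteq A$ with $|X|\leq c$ has a copy $\sigma$ over $W$ such that, in $A\oplus D$, all light subsets of $\sigma(X)\cup D^\circ$ fold into $A$.
\end{itemize}
Then $\iota D$ is admissible on $B$. In particular, this is so if $D$ is admissible on $A$.
\end{lemma}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:separate} for $p$, $u=kn$ and $\ell=k$. Consider a light set $Y\cup E$ in $B\oplus\iota D$, where $Y\subseteq B$ and $E\subseteq D^\circ$. Apply that lemma in $B$ to $\iota W$ and $Y$, obtaining $Z$, $V$ and $F=Y\setminus Z$.

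There is a $\rho$-embedding $g:B[V]\to A$ extending $\iota^{-1}$. After composing it with a copy given by $(*)$, we may assume that $gY\cup E$ folds into $A$ by a map $e$. By (iii) we have $(B,Z)\sim_k(A,gZ)$. Together with (ii), this gives a $\rho$-embedding
\[ f:A[gZ\cup e(E)]\to B \]
such that $fg$ fixes $Z$ and the image of $f$ is disjoint from $N_Z(F)$. We claim that the map which is the identity on $Y$ and $fe$ on $E$ folds $Y\cup E$ into $B$.

On $(Y\cap Z)\cup E$ it is the composite of three $\rho$-embeddings: $g$ extended over the petal, then $e$, then $f$. Since $fe(E)$ misses $F$, the whole map is injective. Every fact of its domain lies within $Y$ or within $(Y\cap Z)\cup E$. By~\eqref{eq:glue}, it remains to exclude a $\rho$-fact of $B$ within $Y\cup fe(E)$ that meets both $F$ and $fe(E)$.

Any entry $z=fe(x)$ of such a fact, with $x\in E$, is $\rho$-adjacent to $F$ but is not in $N_Z(F)$. So $z\in Z$, and $g(z)=e(x)$ because $f$ is injective. Hence $g$ sends the fact to a $\rho$-fact within $gY\cup e(E)$ that meets both $gF$ and $e(E)$. As $e$ reflects $\rho$-facts, some fact of $A\oplus D$ meets both $gF$ and $E$. This is impossible, since $gF$ is disjoint from $W$.
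\end{proof}

We now define the extension that removes one block of quantifiers.

\begin{definition}\label{def:T}
Given $p\geq1$ and $s$, let $\kappa$ be the bound of Lemma~\ref{lem:kernel} for $s$-kernels over at most $p$ elements. Admissibility is taken with respect to
\[ k=h\kappa,\qquad n=\max\{p+s,\ ah^2,\ \mu(0),\dots,\mu(k)\}. \]
A \emph{shape} is a structure $\Delta$ on a subset of $\{1,\dots,k\}$ together with a tuple $\bar d$ of distinct elements. A shape and an isomorphism $\Delta[\bar d]\to A[\bar w]$ taking $\bar d$ to $\bar w$ determine a petal on $A$ with base $\bar w$. The structure $T(A)=T_{p,s}(A)$ is obtained from $A$ by attaching $p+h$ numbered duplicates of this petal, for every shape and every $\bar w$ for which it is admissible.
\end{definition}

By Lemma~\ref{lem:union}, $T(A)$ is a $\mu$-extension of $A$ and $A\preceq_nT(A)$. Since $n\geq ah^2$, it follows that $T(A)$ is $h$-sparse if $A$ is. It also follows that elements of $A$ that are $\rho$-adjacent in $T(A)$ are already so in $A$.

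Suppose that $A$ and $B$ are $h$-sparse, $|W|\leq pk$, and $(A,W)\sim_t(B,\iota W)$. If $t$ is large enough, Lemma~\ref{lem:transfer} shows that a petal with base in $W$ is admissible exactly when its counterpart on $B$ is. So $\iota$ extends to a bijection $\iota^+$ from the union of $W$ and all petals of $T(A)$ based in $W$ to the corresponding subset of $T(B)$. It retains the shape, the number of the duplicate, and the position within the petal.

\begin{lemma}\label{lem:block}
Given $p$ and $s$, the following holds for all sufficiently large $t$. Let $A,B,W,\iota$ be as above. Let $\bar x$ be a tuple from the domain of $\iota^+$ and $\bar y$ a tuple from $T(A)$, of total length at most $p$. Then some tuple $\bar y'$ from $T(B)$ satisfies
\[ (T(A),\bar x\bar y)\sim_s(T(B),\iota^+(\bar x)\,\bar y'). \]
\end{lemma}

\begin{proof}
Let $\ell\geq s$ be at least the constant of Lemma~\ref{lem:transfer} for sets of size at most $pk+\kappa k(h+1)$. Let $t$ be large enough to define $\iota^+$, and at least the constant of Lemma~\ref{lem:separate} for $pk$, $\kappa k$ and $\ell$.

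Let $P$ be the union of those interiors of petals that contain an entry of $\bar x$. The bases of these petals lie in $W$. Let $U$ be an $s$-kernel of $T(A)$ over the entries of $\bar x\bar y$, so $|U|\leq\kappa$. Let $U_0\subseteq A$ consist of $U\cap A$ and the bases of all petals whose interiors meet $U$. Then $|U_0|\leq\kappa k$. Apply Lemma~\ref{lem:separate} to $W$ and $U_0$, obtaining $Z$, $V$ and $F=U_0\setminus Z$. Extend $\iota$ to a $\rho$-embedding $g:A[V]\to B$. By (iii),
\begin{equation}\label{eq:Z}
(A,Z)\sim_\ell(B,gZ).
\end{equation}

\emph{The new petal.} Put $E=U\setminus(Z\cup P)$. An element of $E$ lies either in $F$ or in the interior of a petal with base in $Z\cup F$. In both cases it is $\rho$-adjacent to fewer than $h$ elements of $Z$. In the first case this is (i). In the second case its counterparts in $h$ duplicates of its petal would otherwise give a $K_{h,h}$ in the $\rho$-adjacency graph of $T(A)$.

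Let $S$ consist of $U\cap Z$ and all elements of $Z$ that are $\rho$-adjacent to $E$. Then $|S\cup E|\leq h\kappa=k$. Let $D$ be the petal with base $S$ obtained from $T(A)[S\cup E]$ by replacing each $x\in E$ with a new element $x^*$. Define
\[ C=T(A)[A\cup P]\oplus_S D, \]
and obtain $\bar y^*$ from $\bar y$ by starring its entries in $E$. Let $\lambda:C\to T(A)$ send each $x^*$ to $x$ and fix everything else. We claim that
\begin{equation}\label{eq:lambda}
\text{if $X\subseteq A$ misses $N_Z(F)$, then $\lambda$ is a $\rho$-embedding on $C[X\cup Z\cup P\cup D^\circ]$.}
\end{equation}
It is injective there, since $E\cap A\subseteq F$, and it is an embedding on each of $X\cup Z\cup P$ and $D$. By~\eqref{eq:glue} it suffices to show that no $y\in E$ is $\rho$-adjacent in $T(A)$ to an element $x$ of $(X\cup Z\cup P)\setminus S$. For $x\in Z$ this holds by the definition of $S$. For $x\in P$ it holds because all neighbours of $x$ lie in $P\cup W$. Finally, let $x\in X\setminus Z$. If $y\in F$, adjacency would put $x$ in $N_Z(F)$. If $y$ is in the interior of a petal, it would put $x$ in the base of that petal, and hence in $F$. This proves~\eqref{eq:lambda}.

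\emph{The type is unchanged.} Every fact of $T(A)$ within $U$ either misses $E$ or lies within $S\cup E$. So starring the elements of $E$ is a homomorphism $T(A)[U]\to C$. It is an embedding, because the homomorphism $\lambda$ inverts it. As $U$ is a kernel, we get $(T(A),\bar x\bar y)\sqsubseteq_s(C,\bar x\bar y^*)$.

Conversely, let $X\subseteq C$ have size at most $s$. By (ii), $X\cap A$ has a copy over $Z$ avoiding $N_Z(F)$. Extend this copy over the petals of $C$ and compose with $\lambda$. By~\eqref{eq:lambda}, the result is a $\rho$-embedding into $T(A)$ whose domain includes $X$, and it takes $\bar x\bar y^*$ to $\bar x\bar y$. Thus
\begin{equation}\label{eq:same}
(T(A),\bar x\bar y)\sim_s(C,\bar x\bar y^*).
\end{equation}

\emph{The petal is available over $B$.} We verify condition $(*)$ of Lemma~\ref{lem:transfer} over $Z$. A set $X\subseteq A$ of size at most $\ell$ has a copy $\sigma$ over $Z$ avoiding $N_Z(F)$. By~\eqref{eq:lambda}, $\lambda$ is a $\rho$-embedding on any light subset of $\sigma(X)\cup D^\circ$, and it fixes the elements of $A$. The image is a light subset of $T(A)$, which folds into $A$ by Lemma~\ref{lem:union}. The composite is the required fold. By~\eqref{eq:Z} and Lemma~\ref{lem:transfer}, the petal $gD$ is admissible on $B$.

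So $T(B)$ contains more than $p$ duplicates of $gD$, and the interior of one of them misses $\iota^+(P)$. Let $C'$ be the substructure of $T(B)$ induced on $B$, $\iota^+(P)$ and this duplicate. The structures $C$ and $C'$ arise by attaching the same petals to $A$ along $Z$ and to $B$ along $gZ$. The entries of $\bar y^*$ lie in $Z$ or in these petals; let $\bar y'$ be the corresponding tuple in $C'$. Extending the maps given by~\eqref{eq:Z} over the petals shows that
\[ (C,\bar x\bar y^*)\sim_s(C',\iota^+(\bar x)\,\bar y'). \]
Lastly, $C'\preceq_nT(B)$ by Lemma~\ref{lem:union}. As $n\geq p+s$, we may replace $C'$ by $T(B)$ in the last display. Together with~\eqref{eq:same}, this proves the lemma.
\end{proof}

Iterating the construction gives the result of this section.

\begin{theorem}\label{thm:core}
For every $q$ there is a $t$ such that any $h$-sparse structures $A\sim_tB$ have $\mu$-extensions $A^*$ and $B^*$ with $A^*\equiv_qB^*$.
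\end{theorem}

\begin{proof}
Consider the following game of $q$ rounds. In each round Spoiler picks a tuple of at most $p$ elements in one of two structures, and Duplicator picks a tuple of the same length in the other. Duplicator wins if the concatenated tuples are related by $\sim_s$. Write $A\approx^q_{p,s}B$ if she has a winning strategy. Then $\approx^0_{p,s}$ is $\sim_s$, and $\approx^q_{1,0}$ implies $\equiv_q$ by the Ehrenfeucht--Fra\"iss\'e theorem.

Given $q,p,s$, let $T=T_{(q+1)p,s}$. Let $k$ be as in Definition~\ref{def:T} and $t'$ as in Lemma~\ref{lem:block}. We claim that, for $h$-sparse $A$ and $B$,
\[ A\approx^q_{pk,t'}B\quad\Longrightarrow\quad T(A)\approx^{q+1}_{p,s}T(B). \]
During the first $q$ rounds Duplicator plays an auxiliary game on $A$ and $B$. She converts each move of Spoiler by replacing every entry in the interior of a petal with the base of that petal. This gives a tuple of length at most $pk$, to which she applies her winning strategy. Every position of the auxiliary game extends to a won final position, so it gives a map $\iota$ with $(A,W)\sim_{t'}(B,\iota W)$. She answers in the main game using $\iota^+$ or its inverse. These maps extend one another as the game proceeds. In the last round she uses Lemma~\ref{lem:block}, exchanging $A$ and $B$ if necessary. This proves the claim.

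It follows by induction on $q$ that for all $q,p,s$ there is a $t$ such that any $h$-sparse $A\sim_tB$ have $h$-sparse $\mu$-extensions related by $\approx^q_{p,s}$. In the inductive step we first take extensions related by $\approx^q_{pk,t'}$ and then apply $T$.
\end{proof}

\section{Preservation under amalgamation of petals}\label{sec:main}

We can now prove the main theorem. In~\cite[Theorem~4.2]{de}, every member of the class must either have a bottleneck over which it can be amalgamated, or be of bounded size. We replace the bound on the size by a closure condition. Recall that the sparsity assumption below is void when $\rho=\emptyset$.

\begin{theorem}\label{thm:main}
Fix $\rho\subseteq\tau$ and $h\geq1$, and let $\C$ be a hereditary class of $h$-sparse structures. Suppose that for every $r$ there is a $k_r$ such that, for every $m$, there is a threshold $\mu$ for which each $M\in\C$ satisfies at least one of the following:
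\begin{enumerate}[(a)]
\item there is a set $S\subseteq M$ with $|S|\leq k_r$ such that $\Gaif(M)\setminus S$ has an $r$-independent set of size $m$ and $M\oplus_SM\in\C$;
\item every $\mu$-extension of every induced substructure of $M$ belongs to $\C$.
\end{enumerate}
Then $\C$ has the homomorphism preservation property.
\end{theorem}

\begin{proof}
Let $\phi$ have quantifier rank $q$ and be preserved by homomorphisms on $\C$. Put $d=3^q$ and $r=2d$.

We use the encoding of bottlenecks from~\cite{ajtai}. For a structure $X$ and a subset $S$, let $X^S$ be the structure on $X\setminus S$ that has one relation for each $R\in\tau$ and each way of filling a proper, possibly empty, subset of the positions of $R$ with elements of $S$. Its Gaifman graph is $\Gaif(X)\setminus S$, and free amalgams over $S$ become disjoint unions. If $X[S]=Y[S]$ and $X^S\equiv_qY^S$, then $X\equiv_qY$, as Duplicator can answer each element of $S$ by itself.

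Let $m$ exceed the number of $\equiv_q$-classes in each of the vocabularies that arise for $|S|\leq k_r$. Take $\mu$ from the hypothesis and $t\geq1$ from Theorem~\ref{thm:core}. Let $M\in\C$ be a minimal model of $\phi$.

Suppose that (a) holds. Write $H=M^S$, and let $B_x$ be the substructure of $H$ induced on the ball of radius $2d$ around $x$. The independent set contains distinct $u,v$ with $B_u\equiv_qB_v$, and $u\notin B_v$. We have
\[ H+(B_u\setminus u)\ \equiv_q\ (H\setminus u)+B_u\ \equiv_q\ (H\setminus u)+B_v. \]
The second equivalence holds because disjoint union respects $\equiv_q$. For the first, call $x$ \emph{near} if its distance from $u$ in $H$ is at most $d$. Match near elements of $H$ with themselves in $B_u$, and near elements of $B_u\setminus u$ with themselves in $H\setminus u$. Match the other elements of $H$ with themselves in $H\setminus u$, and the other elements of $B_u\setminus u$ with themselves in $B_u$. The $d$-ball of a near element lies within $B_u$, while that of any other element misses $u$. So matched elements have isomorphic $d$-balls, and Theorem~\ref{thm:hanf} applies.

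The first and last structures in the display are $M_1^S$ and $M_2^S$ for two induced substructures $M_1,M_2$ of $M\oplus_SM$. These belong to $\C$, and there are homomorphisms $M\to M_1$ and $M_2\to M\setminus u$. Since $M_1\equiv_qM_2$, we get $M\setminus u\models\phi$, contrary to minimality.

Hence (b) holds. Let $N$ be the substructure of $M$ induced on a $t$-kernel over the empty set. Then $M\sim_tN$. Theorem~\ref{thm:core} gives $\mu$-extensions $M^*\equiv_qN^*$, and both belong to $\C$. The homomorphisms $M\to M^*$ and $N^*\to N$ show that $N\models\phi$. Thus $M=N$, and its size is bounded by Lemma~\ref{lem:kernel}. We conclude by Lemma~\ref{lem:minimal}.
\end{proof}

To recover~\cite[Theorem~4.2]{de}, note that its hypothesis gives (a) for all $M$ of size at least some $f_r(m)$. (That paper carries out its proof for graphs; for higher arities we delete $S$ from the Gaifman graph, as in~\cite{dawar}.) Take $\rho=\emptyset$ and $\mu(k)=\max(k,f_r(m))$. A structure with fewer than $f_r(m)$ elements has no proper $\mu$-extension, since its domain together with one new element cannot fold into it. So the remaining members satisfy (b).

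At the other extreme, using (b) alone removes all reference to wideness.

\begin{corollary}\label{cor:closed}
Homomorphism preservation holds on every hereditary sunflower-closed class, and on every hereditary biclique-free $\tau$-closed class.
\end{corollary}

\begin{corollary}\label{cor:finite}
Homomorphism preservation holds on every class defined by finitely many forbidden weak substructures, and on every biclique-free class defined by finitely many forbidden induced substructures.
\end{corollary}

\begin{proof}
Take $\rho=\emptyset$ in the first case and $\rho=\tau$ in the second. Let $n$ bound the size of the forbidden structures. If $A\preceq_nB$, then any forbidden structure with a $\rho$-embedding into $B$ has one into $A$. So the class is $\rho$-closed, with $\mu(k)=\max(k,n)$.
\end{proof}

Forbidding nothing gives Rossman's theorem. Since a violation of a functional dependency is witnessed by two facts, the corollary also covers the structures satisfying any set of such dependencies. Proposition~\ref{prop:fail} shows that the first statement does not extend to all definable monotone classes, and that biclique-freeness cannot be dropped from either corollary.

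Many classes with infinitely many minimal obstructions are sunflower-closed too. The property clearly passes to finite intersections, so the examples below can be combined with one another.

\begin{proposition}\label{prop:examples}
The following classes $\G$ are sunflower-closed:
\begin{enumerate}[(1)]
\item the $d$-degenerate graphs;
\item for real $\alpha\geq0$ and $\beta\leq\alpha$, the graphs in which every non-empty vertex set $X$ spans at most $\alpha|X|-\beta$ edges;
\item the graphs of treewidth at most $w$.
\end{enumerate}
Moreover, if $\G$ is any monotone sunflower-closed class of graphs, then $\G$ and all the classes $\Str_\tau(\G)$ have the homomorphism preservation property.
\end{proposition}

\begin{proof}
Let $G\in\G$, and let $D$ be a petal of size at most $k$, with base $S$, that has $m$ disjoint copies in $G$.

For (1), take $m=d+1$. Suppose that a non-empty set $X$ induces a subgraph of $G\oplus D$ of minimum degree greater than $d$. Replace $X\cap D^\circ$ by its $m$ images in $G$. The image vertices have degree greater than $d$ in the resulting set. A vertex of $X\cap G$ that had a neighbour in $X\cap D^\circ$ now has at least $m$ neighbours, and the others keep theirs. This contradicts $G\in\G$.

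For (2), let $X$ be a minimal violating set in $G\oplus D$, and put $E=X\cap D^\circ$. Both $E$ and $X\setminus E$ are non-empty, as $G$ contains a copy of $D$. By minimality, more than $\alpha|E|$ edges within $X$ meet $E$. The excess is at least $\varepsilon=\min_{1\leq i\leq k}(\lfloor\alpha i\rfloor+1-\alpha i)>0$. The set consisting of $X\cap S$ and the $m$ images of $E$ has at most $k+m|E|$ vertices and spans at least $m(\alpha|E|+\varepsilon)$ edges of $G$. This is impossible once $m\varepsilon>\alpha k-\beta$.

For (3), take $m=w+2$. Attaching the components of $D^\circ$ one at a time, we may assume that $D^\circ$ is connected and that each vertex of $S$ has a neighbour in it. Any two vertices of $S$ are then joined in $G$ by $w+2$ internally disjoint paths, so they share a bag in a tree decomposition of width at most $w$. By the Helly property, some bag contains $S$. Restricting the decomposition to one copy of $D$ gives a decomposition of $D$ in which a bag contains $S$. Joining these two bags gives a decomposition of $G\oplus D$ of width at most $w$.

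For the last assertion, let $D$ be a petal on $A\in\Str_\tau(\G)$ with $m\geq1$ disjoint copies. Every edge of $\Gaif(D)$ within the base is already an edge of $\Gaif(A)$. So $\Gaif(A\oplus D)$ arises from $\Gaif(A)$ by attaching a petal of size $|D|$ with $m$ disjoint copies. Hence $\Str_\tau(\G)$ is sunflower-closed, and Corollary~\ref{cor:closed} applies to it and to $\G$.
\end{proof}

In (2), the choice $\beta=0$ gives the graphs of maximum average degree at most $2\alpha$. By the theorem of Nash-Williams, $\alpha=\beta=d$ gives the graphs of arboricity at most $d$. Preservation for the class in (3) was already known~\cite{adg,de}.

\section{Sunflower closure is necessary on minor-closed classes}\label{sec:minor}

In this section $\G$ is a class of graphs defined by finitely many excluded topological minors. Every minor-closed class has this form. Indeed, it has finitely many excluded minors~\cite{rs}, and containing a given minor amounts to containing a subdivision of one of finitely many graphs.

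We assume that $\G$ is not sunflower-closed, and construct a sentence for which preservation fails. The obstruction to attaching a petal is a bounded system of paths that runs through all the existing copies. The existence of suitably labelled paths is preserved by homomorphisms, and we shall show that it is first-order definable on $\G$. The difficulty is that homomorphisms can make the copies overlap in an uncontrolled way. We overcome it by minimising the number of vertices that the paths use in each copy.

\begin{definition}
A \emph{scheme} consists of a graph $D$, an independent set $S\subseteq D$, a finite set $T\supseteq S$ of \emph{terminals}, and pairs $(s_1,t_1),\dots,(s_b,t_b)$ of distinct terminals. A \emph{linkage} in a graph $G$ consists of an identification of $T$ with a set of vertices of $G$, together with paths $P_i$ from $s_i$ to $t_i$ whose sets of inner vertices are pairwise disjoint and miss $T$.

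Given a linkage, a \emph{copy} is an injective homomorphism $D\to G$ fixing $S$. Its \emph{load} is the number of vertices of $D\setminus S$ that it sends into $T\cup P_1\cup\dots\cup P_b$. Copies are \emph{disjoint} if their images of $D\setminus S$ are pairwise disjoint.
\end{definition}

\begin{lemma}\label{lem:scheme}
There are a scheme, a non-empty set $J\subseteq D\setminus S$ and an integer $c\geq1$ such that:
\begin{enumerate}[(i)]
\item no linkage in a graph of $\G$ has $c$ disjoint copies of load less than $|J|$;
\item for every $m$, some graph of $\G$ has a linkage and $m$ disjoint copies, each of which sends $J$ to inner vertices of the paths and has load exactly $|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $k$ and every $m$, there are $G\in\G$ and a petal $D$ of size at most $k$, with $m$ disjoint copies, such that $G\oplus_SD$ contains a subdivision $H'$ of an excluded graph $H$. Delete from $D$ the edges within $S$. Let $T$ consist of $S$ and the branch vertices of $H'$ in $G$. The edges of $H'$ in $G$ form at most $|E(H)|+|S|$ paths with ends in $T$ and no inner vertex in $T$. This defines a scheme and a linkage in $G$. Only finitely many schemes arise up to isomorphism, so we may fix one that occurs for arbitrarily large $m$.

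No two of the paths have the same pair of ends, as every cycle of $H'$ has at least three branch vertices. Consequently, any linkage for this scheme, together with a copy of load $0$, contains a subdivision of $H$. So load $0$ never occurs in $\G$.

Let $j$ be least such that linkages in graphs of $\G$ can have arbitrarily many disjoint copies of load at most $j$. Then $j\geq1$, and by minimality there is a $c$ such that no such linkage has $c$ disjoint copies of load less than $j$. From a large family of disjoint copies of load at most $j$, discard those of smaller load and those whose image of $D\setminus S$ meets $T$. This removes fewer than $c+|T|$ copies. The pigeonhole principle now gives one set $J$ of size $j$ for which (ii) holds.
\end{proof}

Fix these data and put $L=c|J|$. We call the numbers $1,\dots,2|J|L+1$ \emph{phases}. Let $\tau_0$ consist of binary symbols $E,R_1,\dots,R_b$ and unary symbols called \emph{labels}. There is one label for each terminal. There is also one for each triple $(d,f,i)$, where $d\in D\setminus S$, $f$ is a phase, $1\leq i\leq b$ if $d\in J$, and $i=0$ otherwise.

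We define the intended models $M_m$. Start with a graph as in Lemma~\ref{lem:scheme}(ii). Delete all vertices and edges outside the terminals, the paths and the $m$ copies. Then suppress every inner vertex of a path that is not in a copy, discarding parallel edges. The resulting graph is a topological minor of the original, so it belongs to $\G$. Assign a phase to each copy so that distinct copies get different phases whenever their images of $J$ come within distance $L$ along a path. A greedy assignment works, as each copy conflicts with at most $2|J|L$ others.

Interpret $E$ by the edges of the copies, and $R_i$ by the edges of $P_i$ directed from $s_i$ to $t_i$. Give each terminal its own label. Give the image of $d$ in a copy of phase $f$ the label $(d,f,i)$, where $P_i$ is the path containing it and $i=0$ if there is none. This defines $M_m\in\Str_{\tau_0}(\G)$.

Let $\theta$ be the existential-positive sentence stating that one of the following holds:
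\begin{enumerate}
\item[($\theta1$)] some element has two labels;
\item[($\theta2$)] some $R_i$ has a closed directed walk of positive length at most $L^2+L$;
\item[($\theta3$)] some $R_i$ has a directed walk $x_1,\dots,x_L$ whose elements carry triple labels involving fewer than $c$ phases in total.
\end{enumerate}
No $M_m$ satisfies $\theta$. For ($\theta3$), note that $L$ consecutive inner vertices of a path belong to at least $c$ copies, and these have distinct phases.

Now let $B$ be a $\tau_0$-structure with $B\not\models\theta$. A \emph{placement} identifies each terminal with an element carrying its label. Given a placement, a \emph{labelled copy of phase $f$} is a homomorphism $D\to(B,E)$ that fixes $S$ and sends each $d\in D\setminus S$ to an element with a label of the form $(d,f,i)$. As ($\theta1$) fails, labelled copies are injective, and labelled copies of different phases are disjoint. An element is \emph{active} if it is the image of a vertex of $J$ under a labelled copy. Let $\Gamma_i$ be the directed graph induced by $R_i$ on $s_i$, $t_i$ and the active elements whose label ends in $i$. We call $B$ \emph{linked} if, for some placement, every $\Gamma_i$ has a directed path from $s_i$ to $t_i$.

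\begin{lemma}\label{lem:definable}
There is a first-order sentence $\psi$ such that a structure $B\in\Str_{\tau_0}(\G)$ with $B\not\models\theta$ is linked if, and only if, $B\models\psi$.
\end{lemma}

\begin{proof}
Given a placement and a set $\Phi$ of phases, let $O_i$ be the set of active vertices of $\Gamma_i$ with phase in $\Phi$. Let $\psi$ say that there are a placement and a set $\Phi$ such that, for every $i$:
\begin{itemize}
\item for each $u\in O_i\cup\{s_i\}$, there is a unique element $\nu(u)$ of $(O_i\cup\{t_i\})\setminus\{u\}$ at least directed distance from $u$ in $\Gamma_i$, and this distance is at most $L$;
\item the map $\nu$ is injective.
\end{itemize}
This is first-order, since there are finitely many phases and only bounded distances are involved. If $\psi$ holds, then iterating $\nu$ from $s_i$ never repeats an element and so reaches $t_i$. Hence $B$ is linked.

Conversely, fix a placement witnessing that $B$ is linked. Any choice of paths from $s_i$ to $t_i$ in the underlying undirected graphs of the $\Gamma_i$ is a linkage in $\Gaif(B)$. We observe that
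\begin{equation}\label{eq:phases}
\text{the active elements outside such a linkage have fewer than $c$ phases in total.}
\end{equation}
Indeed, because of the labels, only vertices of $J$ can contribute to the load of a labelled copy. So a labelled copy witnessing that an element outside the linkage is active has load less than $|J|$. Copies of different phases are disjoint, and Lemma~\ref{lem:scheme}(i) gives~\eqref{eq:phases}.

Let $P_i$ be a shortest directed path from $s_i$ to $t_i$ in $\Gamma_i$. Let $\Phi$ consist of the phases that occur on no active element outside these paths. Then $O_i\subseteq P_i$. By~\eqref{eq:phases} and the failure of ($\theta3$), any $L$ consecutive inner vertices of $P_i$ include a member of $O_i$. So for $u\in O_i\cup\{s_i\}$, the next member $u'$ of $O_i\cup\{t_i\}$ along $P_i$ is at distance at most $L$. All later members are strictly further from $u$, as $P_i$ is shortest.

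It remains to exclude a directed path $Q$ of length at most $L$ from $u$ to an earlier vertex $v\in O_i$. Since ($\theta2$) fails, the segment of $P_i$ from $v$ to $u$ would have at least $L^2$ inner vertices. As $Q$ has fewer than $L$ inner vertices, some $L$ consecutive inner vertices of this segment miss $Q$. Follow $P_i$ from $s_i$ to $v$, then $Q$ backwards to $u$, then $P_i$ to $t_i$. This walk contains an undirected path from $s_i$ to $t_i$ that misses those $L$ vertices. They have at least $c$ phases, so replacing $P_i$ by this path contradicts~\eqref{eq:phases}.

Thus $\nu(u)=u'$ for all $u$. This map is injective, so $B\models\psi$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a minor-closed class of graphs, or more generally a class defined by finitely many excluded topological minors. The following are equivalent:
\begin{enumerate}[(1)]
\item $\G$ is sunflower-closed;
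\item $\Str_\tau(\G)$ has the homomorphism preservation property for every $\tau$;
\item $\Str_\tau(\G)$ has the homomorphism preservation property for every $\tau$ consisting of unary and binary symbols.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:examples} shows that (1) implies (2), and (3) is a special case of (2). Suppose that (1) fails, and consider $\phi=\theta\lor\psi$ on $\Str_{\tau_0}(\G)$.

Let $B\to B'$ be a homomorphism within this class, where $B\models\phi$ and $B'\not\models\theta$. Then $B\not\models\theta$, so $B$ is linked by Lemma~\ref{lem:definable}. The homomorphism carries placements, labelled copies and directed walks to objects of the same kind. So $B'$ is linked and satisfies $\psi$. Hence $\phi$ is preserved by homomorphisms on the class.

Each $M_m$ is linked, so it contains a minimal model $N$ of $\phi$ as an induced substructure. Since $N\not\models\theta$, it is linked too. The placement in $M_m$ is unique and each $R_i$ is a single path, so $N$ contains all the paths. It therefore has at least $m$ elements. By Lemma~\ref{lem:minimal}, (3) fails.
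\end{proof}

\begin{corollary}
Let $t\geq2$. The structures whose Gaifman graphs have no $K_t$ minor have the homomorphism preservation property in every vocabulary if, and only if, $t\leq4$.
\end{corollary}

\begin{proof}
For $t\leq4$ the $K_t$-minor-free graphs are those of treewidth at most $t-2$, and Proposition~\ref{prop:examples} applies. For $t\geq5$, take a long cycle and two non-adjacent vertices $u,v$ joined to all of it. This graph is planar, so adding $t-5$ universal vertices gives a $K_t$-minor-free graph. The vertices $u$ and $v$ have arbitrarily many common neighbours, but attaching a new one creates a $K_t$ minor. So the class is not sunflower-closed.
\end{proof}

\section{Conclusion}

Homomorphism preservation on sparse classes and on the class of all finite structures can be obtained from one theorem. Its hypothesis concerns the freedom to duplicate configurations that already occur many times. On minor-closed classes, this freedom is exactly what preservation in all vocabularies requires.

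Two questions remain open here. The counterexamples of Section~\ref{sec:minor} use additional relation symbols, so they do not determine which minor-closed classes have homomorphism preservation in the language of graphs alone. Sunflower closure is sufficient for this, but we do not know whether it is necessary. Secondly, our bounds on minimal models are computable from the thresholds but grow very quickly with the quantifier rank. In the light of~\cite{equirank}, it would be interesting to know for which sunflower-closed classes the rank of the existential-positive sentence has an elementary bound.

\end{document}
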